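# Least energy solutions of the critical Neumann Lane–Emden system in every dimension N ≥ 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the pure Neumann Lane–Emden system on the critical hyperbola has a nontrivial solution in every bounded $C^2$ domain of $\mathbb R^N$, $N\ge3$, whenever $\min\{p,q\}\ge 3/(N-2)$. Apart from one explicit borderline case, it has a least energy solution. In particular, $-\Delta u=u^5$, $\partial_\nu u=0$ has a least energy solution in every such three-dimensional domain, which answers a question of Comte and Knaap. We also prove that near the ends of the hyperbola the dual maximization problem has no maximizer, in any domain.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge 3$, be a bounded connected open set of class $C^2$, with outer normal $\nu$ and mean curvature $H$ (equal to $1$ for the unit ball). Write $t^{[s]}=|t|^{s-1}t$. We study
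$$-\Delta u=v^{[q]},\quad -\Delta v=u^{[p]}\ \text{ in }\Omega,\qquad \partial_\nu u=\partial_\nu v=0\ \text{ on }\partial\Omega, \tag{1}$$
where $\frac1{p+1}+\frac1{q+1}=\frac{N-2}N$. By symmetry **we always assume $q\le p$**, so that $\frac2{N-2}<q\le\frac{N+2}{N-2}$. Put $\alpha=\frac{p+1}p$ and $\beta=\frac{q+1}q$.

A *solution* is a strong solution in $W^{2,\beta}\times W^{2,\alpha}$. Solutions are bounded [PST, Proposition 1.3], so they lie in every $W^{2,s}$, $s<\infty$, and in $C^2(\Omega)\cap C^1(\overline\Omega)$. They satisfy $\int|u|^{p+1}=\int\nabla u\cdot\nabla v=\int|v|^{q+1}$. Their energy is therefore
$$I(u,v)=\int_\Omega\mathcal L(u,v)=\frac2N\int_\Omega|u|^{p+1},\qquad \mathcal L(u,v)=\nabla u\cdot\nabla v-\frac{|u|^{p+1}}{p+1}-\frac{|v|^{q+1}}{q+1}.$$
A *least energy solution* minimizes $I$ among nonzero solutions. All nonzero solutions change sign.

### Known results

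Comte and Knaap [CK2] treated $p=q$ for $N\ge4$. Pistoia, Schiera and Tavares [PST, Theorems 1.2, 1.4, 1.5] obtained least energy solutions in the ranges below, and asked whether the restrictions can be removed. To my knowledge these ranges have not been enlarged; see [SST] and the recent account in [WZ].

| $N$ | Range in [PST] | Range covered by Theorem A |
|---|---|---|
| $3$ | none | $q\ge3$ |
| $4$ | $q>7/3$ | $q\ge3/2$ |
| $5$ | $q>17/13$, or $q$ near $1$ | $q\ge1$ |
| $\ge6$ | $q>\frac{N+2}{2(N-2)}$, or $q$ near $1$ | $q\ge\frac3{N-2}$ |

For $N=3$ and $p=q=5$, nontrivial solutions were known in domains with a plane of symmetry [CK1]. Existence in a general domain was left open in [CK2, p. 1135]. Saldaña and Tavares [ST] record this problem and note that least energy solutions were not known even in a ball.

### New results

Let $\bar w$ denote the mean of $w$ over $\Omega$, and let $\tilde w=w-\bar w$. Let $Kh$ be the solution of $-\Delta w=\tilde h$, $\partial_\nu w=0$, $\bar w=0$. On $X=\{f\in L^\alpha(\Omega):\bar f=0\}$ define
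$$\mathcal N(f)=\min_{c\in\mathbb R}\|Kf+c\|_{q+1}=\sup_{\bar g=0,\ \|g\|_\beta\le1}\int_\Omega gKf,\qquad Q(f)=\frac{\mathcal N(f)}{\|f\|_\alpha},\qquad D=\sup_{X\setminus\{0\}} Q .$$
Thus $D$ is the dual level $D_{p,q}$ of [PST]. Let $(U,V)$ be a positive radial solution of the system in $\mathbb R^N$, and set
$$E=\int_{\mathbb R^N}U^{p+1},\qquad D_0=E^{-2/N},\qquad D_*=(E/2)^{-2/N},\qquad \mu=\frac12\int_{\mathbb R^N}U^p .$$
For $p\le N$ put $\Lambda=\frac{2|\mathbb S^{N-2}|}{N+1}\int_0^\infty U'V'r^N\,dr\in(0,\infty)$. For $p=N$, which requires $N\ge4$, put $h_N=\mu^\alpha/(\alpha\Lambda)$. This number depends only on $N$.

**Theorem A.** *There is $q_0=q_0(\Omega)<\frac3{N-2}$ such that the following hold whenever $q>q_0$.*

1. *System (1) has a nonzero solution with $I(u,v)<2E/N$.*
2. *It has a least energy solution, except possibly when both $p=N$ and $|\Omega|^{1/N}\max H=h_N$.*
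3. *If $p<N$, or if $p=N$ and $|\Omega|^{1/N}\max H>h_N$, then $D>D_*$ and $D$ is attained.*

If $p=q$, then $\int|\nabla(u-v)|^2=-\int(u^{[p]}-v^{[p]})(u-v)$, so $u=v$. This gives the following.

**Corollary.** *In every bounded $C^2$ domain of $\mathbb R^3$, the problem $-\Delta u=u^5$, $\partial_\nu u=0$ has a least energy nonzero solution.*

The method of [CK2, PST] is to prove $D>D_*$. This inequality is false near the end of the hyperbola.

**Theorem B.** *There is $q_1=q_1(\Omega)>\frac2{N-2}$ such that, for $q<q_1$ and all $f\in X$,*
$$\mathcal N(f)^{q+1}+\|f\|_1^{q+1}\le D_*^{q+1}\big(\|f_+\|_\alpha^{q+1}+\|f_-\|_\alpha^{q+1}\big). \tag{2}$$
*In particular, $D=D_*$ and $D$ is not attained.*

Theorem B does not exclude solutions of higher energy. I do not settle existence for $q\le q_0$, nor the exceptional case in part 2.

### Strategy

A boundary bubble of scale $\varepsilon$ gains about $\varepsilon$ from curvature, as in [AM], but loses $\varepsilon^{N/p}$ when its mean is removed. For $p>N$ the loss dominates. We therefore use a min-max over odd loops, built from two bubbles of opposite signs whose scales are tuned so that their masses cancel. The same loss term then appears in a Pohozaev identity and prevents exact solutions from blowing up.

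The use of a second compactness threshold for sign-changing solutions goes back to [CSS]. Section 3 follows the scheme of Struwe [St].

## 2. Preliminaries

Put $\sigma=q(N-2)-2>0$, $\frac1{\alpha^*}=\frac1\alpha-\frac1N$ and $\frac1{\beta^*}=\frac1\beta-\frac1N$. Then $pq>1$ and
$$\frac1\alpha+\frac1\beta=1+\frac2N,\qquad \frac1{\alpha^*}+\frac1{\beta^*}=1,\qquad \sigma=\frac{N(q+1)}{p+1},\qquad p\sigma=N+2q+2.$$
For $s,\eta>0$ we have
$$|(a+b)^{[s]}-a^{[s]}|\le\eta|a|^s+C_\eta|b|^s, \tag{3}$$
and the same bound holds for $\big||a+b|^s-|a|^s\big|$.

**The Neumann problem.** If $1<s<\infty$ and $\partial_\nu w$ is the trace of $\psi$, then by [ADN]
$$\|w\|_{W^{2,s}}\le C\big(\|\Delta w\|_s+\|\psi\|_{W^{1,s}}+|\bar w|\big). \tag{4}$$
The operator $K$ has a symmetric kernel $G$ with
$$|G(x,y)|+|x-y|\,|\nabla_xG(x,y)|\le C|x-y|^{2-N}. \tag{5}$$
The bound on $G$ follows from the Gaussian bound for the Neumann heat kernel [Da] and the spectral gap. The gradient bound then follows from local $W^{2,s}$ estimates. For $w\in C^2(\overline\Omega)$, Green's formula reads
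$$w=\bar w+K(-\Delta w)+\int_{\partial\Omega}G(\cdot,y)\,\partial_\nu w(y)\,dS_y. \tag{6}$$

**Bubbles.** Let $\Gamma$ be the fundamental solution of $-\Delta$. We use the following known facts; see also [PST, §2.2].

* The sharp constant in $\|\Gamma*f\|_{q+1}\le D_0\|f\|_\alpha$ on $\mathbb R^N$ is $D_0$, and $U^p$ is an extremal [Li].
* Positive solutions of $u=\Gamma*v^q$, $v=\Gamma*u^p$ with $u\in L^{p+1}$ are smooth and radially decreasing about a point [Ha]. By [HV] they are exactly the *bubbles*
$$U_{\varepsilon,\xi}=\varepsilon^{-\frac N{p+1}}U\Big(\frac{\cdot-\xi}\varepsilon\Big),\qquad V_{\varepsilon,\xi}=\varepsilon^{-\frac N{q+1}}V\Big(\frac{\cdot-\xi}\varepsilon\Big).$$
* As $r\to\infty$, by [HV], $-rU'\asymp U$, $-rV'\asymp V$, and
$$V\asymp r^{2-N},\qquad U\asymp\begin{cases}r^{-\min\{\sigma,N-2\}}&\text{if }\sigma\ne N-2,\\ r^{2-N}\log r&\text{if }\sigma=N-2.\end{cases} \tag{7}$$

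In particular, $V^{q+1}\asymp r^{-N-\sigma}$ and $U^p=O(r^{-N-1})$. By superharmonicity, $r^{N-2}U$ and $r^{N-2}V$ are nondecreasing. When $\xi$ is understood, we write $r=|x-\xi|$, $U_\varepsilon$ and $V_\varepsilon$.

**Lemma 1.** *Let $(u,v)\in L^{p+1}\times L^{q+1}$ be a nonzero distributional solution of the system in $\mathbb R^N$. Then either $(u,v)$ is plus or minus a bubble, or $\int|u|^{p+1}\ge2E$.*

*Proof.* By Liouville's theorem, $u=\Gamma*v^{[q]}$ and $v=\Gamma*u^{[p]}$. Hence $\int|u|^{p+1}=\int|v|^{q+1}$. If $u$ has one sign, the classification applies.

Otherwise let $A_\pm=\int u_\pm^{p+1}>0$ and $B_\pm=\int v_\pm^{q+1}$. Since $u_\pm\le\Gamma*v_\pm^q$ and $v_\pm\le\Gamma*u_\pm^p$,
$$\max\{A_\pm,B_\pm\}\le\int u_\pm^p\,(\Gamma*v_\pm^q)\le D_0A_\pm^{1/\alpha}B_\pm^{1/\beta}.$$
Put $M_\pm=(\beta A_\pm+\alpha B_\pm)/(\alpha+\beta)$. The weighted AM–GM inequality gives $M_\pm\le D_0M_\pm^{1+2/N}$, so $M_\pm\ge E$. Finally, $M_++M_-=\int|u|^{p+1}$. ∎

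Fix $\rho\in C^2_c(\mathbb R^N)$ with $\rho=0$ and $\nabla\rho=\nu$ on $\partial\Omega$. For $\xi\in\partial\Omega$ put $\psi_\xi=(x-\xi)\cdot\nabla\rho-\rho$. Since $\nabla\psi_\xi=D^2\rho\,(x-\xi)$,
$$\psi_\xi=(x-\xi)\cdot\nu\ \text{ on }\partial\Omega,\qquad|\psi_\xi|\le Cr^2,\qquad|\nabla\psi_\xi|\le Cr. \tag{8}$$

**Lemma 2.** *As $\varepsilon\to0$, uniformly in $\xi\in\partial\Omega$, we have $U_\varepsilon-KV_\varepsilon^q\to0$ in $W^{2,\beta}$ and $V_\varepsilon-KU_\varepsilon^p\to0$ in $W^{2,\alpha}$.*

*Proof.* Let $w=U_\varepsilon-KV_\varepsilon^q$. The constants $\Delta w$ and $\bar w$ tend to $0$, and $\partial_\nu w$ is the trace of $\psi=\psi_\xi U_\varepsilon'(r)/r$. By (8) and the radial equation,
$$|\psi|+|\nabla\psi|\le C(|\nabla U_\varepsilon|+rV_\varepsilon^q).$$
This tends to $0$ in $L^\beta(\Omega)$, because $\nabla U\in L^{\beta^*}(\mathbb R^N)$, $\beta<\beta^*$ and $V^q\in L^\beta(\mathbb R^N)$. Apply (4). The second claim is symmetric. ∎

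## 3. Compactness below two half-bubbles

Given a bounded sequence $(u_n,v_n)$ in $L^{p+1}\times L^{q+1}$, write $f_n=u_n^{[p]}$ and $g_n=v_n^{[q]}$. Call it an *approximate solution at level $e$* if $\int|u_n|^{p+1}\to e$, $\bar f_n=\bar g_n=0$, and
$$\|\tilde u_n-Kg_n\|_{p+1}+\|\tilde v_n-Kf_n\|_{q+1}\to0.$$

**Proposition 3.** *For an approximate solution at level $e\in(0,E)$, one of the following holds.*

*(i) System (1) has a nonzero solution with $\int|u|^{p+1}\le e$.*

*(ii) We have $e=E/2$. Moreover, up to a subsequence and a change of sign, there are $\varepsilon_n\to0$ and $\xi_n\in\partial\Omega$ with*
$$\|u_n-U_{\varepsilon_n,\xi_n}\|_{p+1}+\|v_n-V_{\varepsilon_n,\xi_n}\|_{q+1}\to0.$$

*Proof.* We pass to subsequences freely. Since $K$ is compact into $L^1$, we have $(u_n,v_n)\to(u,v)$ a.e. Then $u_n,v_n,f_n,g_n$ converge weakly and in $L^1$, so $(u,v)$ solves (1). If it is nonzero, Fatou's lemma gives (i). Otherwise
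$$\|f_n\|_1+\|g_n\|_1+\|u_n-Kg_n\|_{p+1}+\|v_n-Kf_n\|_{q+1}\to0. \tag{9}$$
From now on we use only boundedness, (9) and $0<e<E$.

*Finding a scale.* Let $[g]=\sup_{x\in\Omega,\,t>0}t^{-N/(q+1)}\int_{\Omega\cap B_t(x)}|g|$, and let $\mathcal M$ be the maximal operator. As in Hedberg [He], a dyadic decomposition and (5) give
$$|Kg|\le C\big(t^2\mathcal Mg+t^{-N/(p+1)}[g]\big)\quad\text{for all }t>0.$$
Optimizing in $t$ pointwise and integrating yields $\|Kg\|_{p+1}\le C\|g\|_\beta^{1-2\beta/N}[g]^{2\beta/N}$. Hence there are $x_n\in\Omega$ and $t_n>0$ with
$$t_n^{-N/(q+1)}\int_{\Omega\cap B_{t_n}(x_n)}|g_n|\ge c>0. \tag{10}$$
Since $\|g_n\|_1\to0$, we have $t_n\to0$.

*The profile.* The domains $(\Omega-x_n)/t_n$ converge to a set $\mathbb H$, which is $\mathbb R^N$ or a half-space. Put
$$\hat u_n(y)=t_n^{N/(p+1)}u_n(x_n+t_ny),\qquad \hat v_n(y)=t_n^{N/(q+1)}v_n(x_n+t_ny),$$
extended by zero. The corresponding rescalings of $Kg_n$ and $Kf_n$ have gradients bounded in $L^{\beta^*}$ and $L^{\alpha^*}$ on the rescaled domains. By Rellich's theorem and (9), $(\hat u_n,\hat v_n)\to(u_0,v_0)$ a.e., where $u_0,v_0$ vanish outside $\mathbb H$. Also $\hat v_n^{[q]}\to v_0^{[q]}$ in $L^1_{\rm loc}(\mathbb R^N)$, so $v_0\ne0$ by (10).

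Passing to the limit in the weak Neumann problems gives, for all $\varphi\in C_c^\infty(\mathbb R^N)$,
$$\int_{\mathbb H}\nabla u_0\cdot\nabla\varphi=\int_{\mathbb H}v_0^{[q]}\varphi,\qquad\int_{\mathbb H}\nabla v_0\cdot\nabla\varphi=\int_{\mathbb H}u_0^{[p]}\varphi .$$
Since $\int|u_0|^{p+1}\le e<E$, Lemma 1 excludes $\mathbb H=\mathbb R^N$. Applied to the even reflection, it shows that, up to sign, $(u_0,v_0)=(U_{a,z},V_{a,z})\mathbf 1_{\mathbb H}$ with $a>0$ and $z\in\partial\mathbb H$.

*The remainder.* Take $\varepsilon_n=at_n$, and $\xi_n\in\partial\Omega$ with $(\xi_n-x_n)/t_n\to z$. Let $(U_n,V_n)$ be the corresponding bubbles, and put $u_n'=u_n-U_n$, $v_n'=v_n-V_n$. The rescalings of $(U_n,V_n)\mathbf 1_\Omega$ converge strongly to $(u_0,v_0)$. The Brezis–Lieb argument [BL], based on (3), gives
$$\int|u_n'|^{p+1}\to e-\frac E2,\qquad\|f_n-U_n^p-(u_n')^{[p]}\|_\alpha+\|g_n-V_n^q-(v_n')^{[q]}\|_\beta\to0.$$
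In particular $e\ge E/2$. By Lemma 2, $(u_n',v_n')$ again satisfies (9). If $e>E/2$, the same argument applied to $(u_n',v_n')$ gives $e-E/2\ge E/2$, which is false. Thus $u_n'\to0$, and then $v_n'\to0$ by (9). ∎

## 4. A min-max criterion

For a nonzero solution, $\mathcal N(u^{[p]})=\|v\|_{q+1}$ because $\int v^{[q]}=0$. Hence
$$\Big(\int|u|^{p+1}\Big)^{-2/N}=Q(u^{[p]})\le D. \tag{11}$$

The minimizing constant $c(f)$ in $\mathcal N(f)$ is unique and continuous in $f$, and $g=(Kf+c(f))^{[q]}$ has mean zero. The convex function $\mathcal N^{q+1}$ has the continuous subgradient $(q+1)Kg$, so it is $C^1$. Therefore
$$J(f)=\tfrac14\|f\|_\alpha^4-\tfrac12\mathcal N(f)^2$$
is an even, coercive $C^1$ functional on $X$. For $f\ne0$ we have $\min_{t>0}J(tf)=-Q(f)^4/4$, attained at $t=\mathcal N(f)/\|f\|_\alpha^2$. In particular, $\inf J=-D^4/4$.

**Lemma 4.** *Let $(f_n)$ be a Palais–Smale sequence for $J$ at level $-d^4/4$, with $d>0$. Multiply $f_n$ by positive constants so that $\|f_n\|_\alpha^\alpha=e:=d^{-N/2}$. Then $u_n=f_n^{[1/p]}$, $v_n=Kf_n+c(f_n)$ is an approximate solution at level $e$.*

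*Proof.* The original sequence is bounded, so $J'(f_n)f_n\to0$. Hence $\|f_n\|_\alpha\to d$, $\mathcal N(f_n)\to d^2$ and $Q'(f_n)\to0$. After normalization, $\mathcal N(f_n)^{q+1}\to e$, and
$$(\log Q)'(f_n)h=\mathcal N(f_n)^{-q-1}\int hKg_n-e^{-1}\int hu_n\to0$$
uniformly for $h$ in the unit ball of $X$. Thus $\|Kg_n-\tilde u_n\|_{p+1}\to0$. The other conditions hold by construction. ∎

An *odd loop* is a continuous odd map $\gamma:\mathbb S^1\to X$. By the intermediate value theorem, every odd loop meets
$$Z=\{f\in X:\|f_+\|_\alpha=\|f_-\|_\alpha\}.$$

**Proposition 5.** *If some odd loop in $X\setminus\{0\}$ satisfies $Q>D_0$ everywhere, then (1) has a nonzero solution with $\int|u|^{p+1}<E$.*

*Proof.* Suppose not. By Lemma 4 and Proposition 3, every Palais–Smale sequence at a level $-d^4/4$ with $d>D_0$ satisfies
$$d=D_*,\qquad \liminf_n\ \min\{\|(f_n)_+\|_\alpha,\|(f_n)_-\|_\alpha\}=0. \tag{12}$$
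Define $d>0$ by $-d^4/4=\inf_\gamma\max J\circ\gamma$, where $\gamma$ ranges over odd loops. Rescaling the given loop along rays shows that $D_0<d\le D$.

There is a Palais–Smale sequence at this level. Otherwise $\|J'\|$ would be bounded below near the level, and the flow of an odd pseudo-gradient field would push an almost optimal loop below it. By Ekeland's principle there is also a Palais–Smale sequence at the level $\inf J$. So (12) gives $d=D=D_*$.

Since every odd loop meets $Z$, there is then a minimizing sequence for $J$ in $Z$. By Ekeland's principle it lies within $o(1)$ of a Palais–Smale sequence. The norms tend to $D_*$, so the positive and negative parts both stay away from zero. This contradicts (12). ∎

## 5. Test functions

In this section $q\ge\frac3{N-2}$, that is, $\sigma\ge1$. All estimates are as $\varepsilon\to0$, uniformly in $\xi\in\partial\Omega$. Set
$$m=\varepsilon^{\frac N{p+1}},\qquad\omega=U(1/\varepsilon),\qquad k=\frac\omega m,\qquad\ell=\varepsilon|\log\varepsilon|,\qquad\Theta=\int_\varepsilon^1U(t/\varepsilon)\,dt.$$
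All of these tend to $0$. The curvature gain will be of order $\Theta$. From (7),
$$\varepsilon\le C\Theta,\qquad\omega=o(\Theta),\qquad\text{and}\quad\varepsilon=o(\Theta)\ \text{ if }\sigma=1. \tag{13}$$
Indeed, if $\min\{\sigma,N-2\}>1$, then $\Theta\asymp\varepsilon$ and $\omega=o(\varepsilon)$. Otherwise $\Theta\asymp\omega|\log\varepsilon|$ and $\omega\ge c\varepsilon$. Also by (7),
$$k^\beta\asymp\omega\ \text{ if }\sigma<N-2,\qquad k\le C\varepsilon^{\frac N{q+1}}|\log\varepsilon|\ \text{ if }\sigma\ge N-2. \tag{14}$$

Fix $R>1+\operatorname{diam}\Omega$. The monotonicity of $r^{N-2}U$ and $r^{N-2}V$, and the divergence theorem, give for $r\le R$
$$V_\varepsilon\le Cmr^{2-N},\quad U_\varepsilon\le Ckr^{2-N},\quad\int_{B_R(\xi)}U_\varepsilon^p\le Cm,\quad\int_{B_R(\xi)}V_\varepsilon^q\le Ck. \tag{15}$$
By radial monotonicity, $U_\varepsilon^p\le Cm$ and $V_\varepsilon^q\le Ck$ outside any fixed ball centred at $\xi$. By (8), $|\partial_\nu U_\varepsilon|\le CU_\varepsilon$ and $|\partial_\nu V_\varepsilon|\le CV_\varepsilon$ on $\partial\Omega$.

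Put
$$A=\int_\Omega U_\varepsilon^{p+1},\qquad B=\int_\Omega V_\varepsilon^{q+1},\qquad L=\int_\Omega V_\varepsilon^q\,KU_\varepsilon^p.$$
The next lemma sharpens the expansion in [PST, §4].

**Lemma 6.** *Up to an error $o(\Theta)$, the number $L$ equals*
$$B-\int_{\partial\Omega}U_\varepsilon\partial_\nu V_\varepsilon=A-\int_{\partial\Omega}V_\varepsilon\partial_\nu U_\varepsilon=A+B-\int_\Omega\nabla U_\varepsilon\cdot\nabla V_\varepsilon.$$

*Proof.* The three expressions agree by integration by parts. Apply (6) to $V_\varepsilon$, multiply by $V_\varepsilon^q$ and integrate. Then use (6) for $U_\varepsilon$ to express $KV_\varepsilon^q$ on $\partial\Omega$. By (15), the terms containing means are $O(mk)=O(\omega)$. Thus
$$L=B-\int_{\partial\Omega}U_\varepsilon\partial_\nu V_\varepsilon+\iint_{\partial\Omega\times\partial\Omega}G(x,y)\,\partial_\nu U_\varepsilon(x)\,\partial_\nu V_\varepsilon(y)+O(\omega).$$
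The integral $\int_{\partial\Omega}|x-y|^{2-N}|y-\xi|^{2-N}dS_y$ is $O(r^{3-N})$ if $N\ge4$, and $O(1+|\log r|)$ if $N=3$. In both cases it is $O(r^{5/2-N})$. So for each $\eta\in(0,1)$, the double integral is bounded in absolute value by
$$C\int_0^RU(t/\varepsilon)\,t^{1/2}\,dt\le C\eta^{1/2}(\varepsilon+\Theta)+C_\eta\,\omega.$$
By (13) it is $o(\Theta)$. ∎

**Proposition 7.** *If $q\ge\frac3{N-2}$, there is an odd loop in $X\setminus\{0\}$, continuous into $C(\overline\Omega)$, on which $Q>D_0$.*

*Proof.* **Step 1: one bubble.** The fraction of $\partial B_t(\xi)$ lying in $\Omega$ is $\frac12+O(t)$. Hence, for $\phi\ge0$,
$$\Big|\int_\Omega\phi(r)\,dx-\frac12\int_{B_R(\xi)}\phi(r)\,dx\Big|\le C\int_{B_R(\xi)}r\phi(r)\,dx. \tag{16}$$
Since $U^p$, $U^{p+1}$ and $V^{q+1}$ are $O(r^{-N-1})$, this gives
$$A,\,B=\frac E2+O(\ell),\qquad\int_\Omega U_\varepsilon^p=m\,(\mu+O(\ell)). \tag{17}$$

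Near a boundary point farthest from the origin, $\Omega$ is the epigraph of a uniformly convex function. So there are $r_0\in(0,1)$ and an arc $\Sigma\subset\partial\Omega$, with distinct endpoints $\xi_1,\xi_2$, such that for every $\xi\in\Sigma$:

* $\Omega\cap B_{r_0}(\xi)$ lies on one side of the tangent plane at $\xi$;
* $(x-\xi)\cdot\nu\ge cr^2$ on $\partial\Omega\cap B_{r_0}(\xi)$.

Let $\xi\in\Sigma$ and $M=\max\{A,B\}$. The first property and (15) give $M\le E/2+C\omega$. By the second, $-U_\varepsilon\partial_\nu V_\varepsilon$ and $-V_\varepsilon\partial_\nu U_\varepsilon$ are nonnegative for $r<r_0$. For $\varepsilon<r<r_0$ they are at least
$$cU_\varepsilon V_\varepsilon\ge c'r^{2-N}U(r/\varepsilon).$$
For $r\ge r_0$ they are $O(\omega)$. So both boundary integrals are at least $c\Theta-C\omega$, and Lemma 6 gives $L\ge M+c\Theta$.

Define $f_{\varepsilon,\xi}=M^{-1/\alpha}U_\varepsilon^p$ and $g_{\varepsilon,\xi}=M^{-1/\beta}V_\varepsilon^q$. Then
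$$\|f_{\varepsilon,\xi}\|_\alpha\le1,\qquad\|g_{\varepsilon,\xi}\|_\beta\le1,\qquad\int g_{\varepsilon,\xi}Kf_{\varepsilon,\xi}=LM^{-1-2/N}\ge D_*+c\Theta. \tag{18}$$

**Step 2: two bubbles.** For $t_1,t_2\in[0,1]$ with $\max\{t_1,t_2\}=1$, put
$$\delta=|t_1-t_2|,\qquad\varepsilon_i=\varepsilon\,\max\{t_i,\tfrac12\}^{-(p+1)/N},$$
$$f=t_1f_{\varepsilon_1,\xi_1}-t_2f_{\varepsilon_2,\xi_2},\qquad g=t_1^q\,g_{\varepsilon_1,\xi_1}-t_2^q\,g_{\varepsilon_2,\xi_2}.$$
Since $\varepsilon_i\asymp\varepsilon$, the preceding estimates hold uniformly in $(t_1,t_2)$.

The cross terms in $\int gKf$ are $O(mk)$. Indeed, in each double integral either the kernel is bounded, or one variable is away from the centre of its bubble, and (15) applies in both cases. Since $K$ is symmetric and $K1=0$,
$$\int\tilde g\,K\tilde f=\int gKf\ge(D_*+c\Theta)(t_1^{q+1}+t_2^{q+1})-C\omega.$$
In particular, $\tilde f\ne0$.

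By (15), $|\bar f|+\int|g|^{1/q}\le Cm$ and $|\bar g|+\int|f|^{1/p}\le Ck$. For $s>1$ we have $|a-b|^s\le|a|^s+C|a|^{s-1}|b|+C|b|^s$, and $|a-b|^s\le a^s+b^s$ if $a,b\ge0$. Hence
$$\|\tilde f\|_\alpha^\alpha\le t_1^\alpha+t_2^\alpha+C\omega+C|\bar f|^\alpha,\qquad\|\tilde g\|_\beta^\beta\le t_1^{q+1}+t_2^{q+1}+C\omega+C|\bar g|^\beta.$$
Now $\frac1\alpha-\frac1{q+1}=\frac2N$. The strict power mean inequality, with a second-order expansion at $t_1=t_2$, gives
$$D_*\frac{(t_1^{q+1}+t_2^{q+1})^{1/(q+1)}}{(t_1^\alpha+t_2^\alpha)^{1/\alpha}}\ge D_0+c\delta^2.$$
Combining these estimates with $\omega=o(\Theta)$, we obtain
$$Q(\tilde f)\ge D_0+c\delta^2+c\Theta-C|\bar f|^\alpha-C|\bar g|^\beta. \tag{19}$$
For $\delta\ge\frac12$ and small $\varepsilon$, this exceeds $D_0$.

**Step 3: the means when $\delta\le\frac12$.** Here $t_i\varepsilon_i^{N/(p+1)}=m$ for both $i$. By (17) the leading masses cancel, so $|\bar f|^\alpha\le C\ell^\alpha=o(\Theta)$.

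Since $|rV'|\le CV$, we have $V_{\varepsilon_i,\xi_i}=(1+O(\delta))V_{\varepsilon,\xi_i}$ pointwise. By (15)–(17),
$$|\bar g|\le C\Big(\delta k+\ell k+\int_{B_R(\xi)}rV_\varepsilon^q\Big).$$
We estimate the $\beta$-th power of each term.

* We have $(\ell k)^\beta=o(\varepsilon)$, which is $o(\Theta)$.
* Take $\kappa=1$ if $\sigma=1$, and $\kappa\in(1,\sigma)$ close to $1$ otherwise, so that $N+\kappa<(N+1)\beta$. Then $V_\varepsilon^{q+1}\le C\varepsilon^\kappa r^{-N-\kappa}$. Hence $(\int_{B_R(\xi)}rV_\varepsilon^q)^\beta\le C\varepsilon^\kappa=o(\Theta)$ by (13).
* If $\sigma<N-2$, then $(\delta k)^\beta\le C\omega=o(\Theta)$ by (14). If $\sigma\ge N-2$, then $q>1$ and $\beta<2$. Young's inequality gives $(\delta k)^\beta\le\eta\delta^2+C_\eta k^{2(q+1)/(q-1)}$. The last term is $o(\varepsilon)$ by (14), because $\frac{2N}{q-1}\ge\frac{N(N-2)}2>1$.

Choosing first $\eta$ and then $\varepsilon$ small, (19) gives $Q(\tilde f)>D_0$ for all $(t_1,t_2)$.

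**Step 4: closing the loop.** As $(t_1,t_2)$ goes from $(1,0)$ through $(1,1)$ to $(0,1)$, the function $\tilde f$ goes from $\tilde f_{\varepsilon,\xi_1}$ to $-\tilde f_{\varepsilon,\xi_2}$. Continue with $-\tilde f_{\varepsilon,\xi}$, moving $\xi$ along $\Sigma$ from $\xi_2$ to $\xi_1$. On this part $Q\ge D_*-o(1)>D_0$ by (18). The resulting path joins $\tilde f_{\varepsilon,\xi_1}$ to its negative. Following it by its negative gives the odd loop. ∎

Suppose now that $p\le N$. Then $N\ge4$, $q<N$, $\sigma>1$ and $\Theta\asymp\varepsilon$. Let $\phi$ be any of $U^{p+1}$, $V^{q+1}$, $U'V'$, $\mathcal L(U,V)$. By (7), $\phi=O(r^{-N-\kappa})$ for some $\kappa>1$. Write the boundary near $\xi$ as $x_N=\frac12\sum\kappa_jx_j^2+o(|x'|^2)$, where the $\kappa_j$ are the principal curvatures. Rescaling and dominated convergence give
$$\begin{aligned}\int_\Omega\varepsilon^{-N}\phi(r/\varepsilon)&=\frac12\int_{\mathbb R^N}\phi-\varepsilon H(\xi)\Lambda_\phi+o(\varepsilon),\\ \int_{\partial\Omega}\psi_\xi\,\varepsilon^{-N}\phi(r/\varepsilon)&=\varepsilon H(\xi)\Lambda_\phi+o(\varepsilon),\end{aligned} \tag{20}$$
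where $\Lambda_\phi=\frac12|\mathbb S^{N-2}|\int_0^\infty\phi\,r^Ndr$.

The radial equations give $(2U'V'-\mathcal L(U,V))'=-2(N-1)U'V'/r$. Multiplying by $r^{N+1}$ and integrating yields
$$\int_0^\infty\mathcal L(U,V)\,r^Ndr=\frac4{N+1}\int_0^\infty U'V'r^Ndr.$$
So $\Lambda_{\mathcal L(U,V)}=\Lambda$.

**Lemma 8.** *If $p<N$, or if $p=N$ and $|\Omega|^{1/N}\max H>h_N$, then $D>D_*$.*

*Proof.* Let $\xi$ maximize $H$, so that $H(\xi)>0$. Let $f=U_\varepsilon^p$ and $g=V_\varepsilon^q$. By (14), (15) and (17),
$$\|\tilde f\|_\alpha^\alpha\le A+|\Omega|\bar f^{\,\alpha}=A+|\Omega|^{-1/p}\mu^\alpha\varepsilon^{N/p}+o(\varepsilon),\qquad\|\tilde g\|_\beta^\beta\le B+Ck^\beta=B+o(\varepsilon).$$
By Lemma 6 and (20), each of $A,B,L$ is $E/2+O(\varepsilon)$, and
$$L-\frac A\alpha-\frac B\beta=-\int_\Omega\mathcal L(U_\varepsilon,V_\varepsilon)+o(\varepsilon)=-\frac EN+\varepsilon\Lambda H(\xi)+o(\varepsilon).$$
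Expanding the logarithm in $D\ge L/(\|\tilde f\|_\alpha\|\tilde g\|_\beta)$ gives
$$\frac E2\log\frac D{D_*}\ge\varepsilon\Lambda H(\xi)-\frac{\mu^\alpha}{\alpha|\Omega|^{1/p}}\,\varepsilon^{N/p}+o(\varepsilon).$$
This is positive for small $\varepsilon$. ∎

## 6. Exact solutions do not blow up

This section needs no lower bound on $\sigma$.

**Proposition 9.** *Let $p\ge N$, and let $(u_n,v_n)$ be solutions of (1) satisfying alternative (ii) of Proposition 3. Then $p=N$ and $|\Omega|^{1/N}\max H\ge h_N$.*

*Proof.* We drop the index $n$ and write $m=\varepsilon^{N/(p+1)}$. Note that $\bar u,\bar v\to0$.

**Step 1: a weighted estimate.** Since $\int u^{[p]}=\int v^{[q]}=0$, inequality (3) gives
$$|\bar u|^p\le C\int|\tilde u|^p,\qquad|\bar v|^q\le C\int|\tilde v|^q. \tag{21}$$
Let $\mathcal I_j$ be convolution with $|x|^{j-N}$. For $j=1,2$, its kernel is bounded below on $\Omega\times\Omega$ and uniformly integrable in each variable. So (5) and (21) give, in $\Omega$,
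$$|\tilde u|\le C\mathcal I_2|\tilde v|^q,\quad|\nabla u|\le C\mathcal I_1|\tilde v|^q,\quad|\tilde v|\le C\mathcal I_2|\tilde u|^p,\quad|\nabla v|\le C\mathcal I_1|\tilde u|^p.$$
Put $a(y)=\varepsilon^{N/(p+1)}|\tilde u(\xi+\varepsilon y)|$ and $b(y)=\varepsilon^{N/(q+1)}|\tilde v(\xi+\varepsilon y)|$, extended by zero. They have compact support and are uniformly bounded in $L^{p+1}$ and $L^{q+1}$, respectively. They satisfy $a\le C\mathcal I_2b^q$ and $b\le C\mathcal I_2a^p$.

Write $\langle y\rangle=1+|y|$. The Stein–Weiss inequality [SW] implies
$$\|\langle y\rangle^\theta\mathcal I_jh\|_t\le C\|\langle y\rangle^\theta h\|_s\qquad\text{if }\ s>1,\quad\frac1t=\frac1s-\frac jN>0,\quad0\le\theta<N\Big(1-\frac1s\Big). \tag{22}$$
Let $\lambda=\min\{1,q\}$. Since $p\lambda>1$, we can choose $\theta$ with
$$\frac N{p(1+\lambda)}<\theta<\frac N{p+1}.$$
Then also $\lambda\theta<\frac N{q+1}$. Put $W=\|\langle y\rangle^\theta a^p\|_\alpha<\infty$. Applying (22), then Hölder's inequality, then (22) again, we obtain
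$$\|\langle y\rangle^\theta b\|_{q+1}\le CW,\qquad\|\langle y\rangle^{\lambda\theta}b^q\|_\beta\le CW^\lambda,\qquad\|\langle y\rangle^{\lambda\theta}a\|_{p+1}\le CW^\lambda. \tag{23}$$
For $\tau>0$, Hölder's inequality now gives
$$W\le C_\tau+\|\langle y\rangle^{\lambda\theta}a\|_{p+1}^{1/\lambda}\,\|a\|_{L^{p+1}(|y|>\tau)}^{p-1/\lambda}\le C_\tau+CW\|a\|_{L^{p+1}(|y|>\tau)}^{p-1/\lambda}.$$
By (ii), the last norm is small for a fixed large $\tau$ and all large $n$. Hence $W\le C$.

Let $\kappa=(1+\lambda)\theta>N/p$, and note that $\kappa\le\min\{(p+1)\lambda\theta,(q+1)\theta\}$. Use (23), together with (22) for $j=1$ and the relation $\frac1{\alpha^*}+\frac1{\beta^*}=1$. This gives
$$\int_\Omega(1+r/\varepsilon)^\kappa\,\mathcal E\le C,\qquad\text{where }\ \mathcal E=|\nabla u||\nabla v|+|\tilde u|^{p+1}+|\tilde v|^{q+1}. \tag{24}$$
Put $\zeta=\varepsilon^{N/p}$. It follows that
$$\int_\Omega r\mathcal E\le C\varepsilon^{\min\{1,\kappa\}}=\begin{cases}o(\zeta)&\text{if }p>N,\\O(\zeta)&\text{if }p=N,\end{cases}\qquad\int_{\{r>\sqrt\varepsilon\}}r\mathcal E=o(\zeta). \tag{25}$$

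**Step 2: the mean of $u$.** We have $p\lambda\theta>\frac{N\lambda}{1+\lambda}>\frac N{p+1}$. So by (23),
$$\int_{|y|>\tau}a^p\le C\|\langle y\rangle^{-p\lambda\theta}\|_{L^{p+1}(|y|>\tau)}\to0\quad\text{as }\tau\to\infty,$$
uniformly in $n$. Together with (ii) and (21), this gives
$$\int\tilde u^{[p]}=(\mu+o(1))m,\qquad|\bar u|^p+\int|\tilde u|^p\le Cm,\qquad\int_{\{r>\sqrt\varepsilon\}}|\tilde u|^p=o(m).$$
Apply (3) with $\tilde u$ as the main term on $\{r<\sqrt\varepsilon\}$, and with $\bar u$ as the main term elsewhere. This yields $\|u^{[p]}-\tilde u^{[p]}-\bar u^{[p]}\|_1=o(m)$. Since $\int u^{[p]}=0$, we get $|\Omega||\bar u|^p=(\mu+o(1))m$. Equivalently,
$$|\Omega||\bar u|^{p+1}=\big(|\Omega|^{-1/p}\mu^\alpha+o(1)\big)\zeta. \tag{26}$$

**Step 3: a Pohozaev identity.** The tensor
$$T[u,v]=\mathcal L(u,v)\,\mathrm{Id}-\nabla u\otimes\nabla v-\nabla v\otimes\nabla u$$
is divergence free, and $T[u,v]\nu=\mathcal L(u,v)\nu$ on $\partial\Omega$. By criticality, $\int_\Omega\operatorname{tr}T[u,v]=0$.

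Let $Y=\psi_\xi\nabla\rho$. By (8), $|DY|\le Cr$, and $Y\cdot\nu=(x-\xi)\cdot\nu$ on $\partial\Omega$. Hence $\int_\Omega\operatorname{div}Y=N|\Omega|$ and
$$\int_\Omega T[u,v]:DY=\int_{\partial\Omega}\mathcal L(u,v)\,(x-\xi)\cdot\nu=\int_\Omega\operatorname{tr}T[u,v]=0.$$
We rewrite this as
$$\int_\Omega\Big(\frac{|u|^{p+1}-|\tilde u|^{p+1}}{p+1}+\frac{|v|^{q+1}-|\tilde v|^{q+1}}{q+1}\Big)\operatorname{div}Y=\int_\Omega T[\tilde u,\tilde v]:DY. \tag{27}$$
Splitting at $r=\sqrt\varepsilon$ as in Step 2 and using (25), we find
$$\int_\Omega r\,\big||u|^{p+1}-|\tilde u|^{p+1}-|\bar u|^{p+1}\big|=o(\zeta+|\bar u|^{p+1}),$$
and likewise for $v$. So the left side of (27) equals
$$(N|\Omega|+o(1))\Big(\frac{|\bar u|^{p+1}}{p+1}+\frac{|\bar v|^{q+1}}{q+1}\Big)+o(\zeta).$$
Dropping the $\bar v$ term and using (26), we obtain
$$\frac N{p+1}|\Omega|^{-1/p}\mu^\alpha\,\zeta\le\int_\Omega T[\tilde u,\tilde v]:DY+o(\zeta). \tag{28}$$
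If $p>N$, the right side is $o(\zeta)$ by (25), a contradiction.

**Step 4: the case $p=N$.** Now $\zeta=\varepsilon$ and $\kappa>1$. By (ii), (4) and Lemma 2, $\tilde u-U_\varepsilon\to0$ in $W^{2,\beta}$ and $\tilde v-V_\varepsilon\to0$ in $W^{2,\alpha}$. So $\mathcal R=|T[\tilde u,\tilde v]-T[U_\varepsilon,V_\varepsilon]|$ tends to $0$ in $L^1$.

By (24) and (7), $\int(r/\varepsilon)^{\kappa'}\mathcal R\le C$ for some $\kappa'>1$. Hölder's inequality gives $\int r\mathcal R=o(\varepsilon)$. Finally, by (20),
$$\int_\Omega T[U_\varepsilon,V_\varepsilon]:DY=\int_{\partial\Omega}\psi_\xi\big(\mathcal L(U_\varepsilon,V_\varepsilon)-2\partial_\nu U_\varepsilon\,\partial_\nu V_\varepsilon\big)=\varepsilon\Lambda H(\xi)+o(\varepsilon).$$
Here the normal derivative term is $o(\varepsilon)$ by dominated convergence, since $|\partial_\nu U_\varepsilon\partial_\nu V_\varepsilon|\le Cr^2U_\varepsilon'V_\varepsilon'$. As $\frac N{p+1}=\frac1\alpha$, inequality (28) gives $|\Omega|^{1/N}\max H\ge h_N$. ∎

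## 7. Proof of Theorem A

**Part 1.** For $q\ge\frac3{N-2}$, combine Propositions 5 and 7.

Now fix the loop $\gamma$ constructed for $q=\frac3{N-2}$. It is continuous into $C(\overline\Omega)$, so $\min Q\circ\gamma$ depends continuously on $(p,q)$. By the Riesz–Thorin theorem, $\log D_0$ is a finite convex function of $1/\alpha\in(2/N,1)$, hence continuous. The inequality $\min Q\circ\gamma>D_0$ therefore persists for $q$ in an interval $(q_0,\frac3{N-2}]$. Proposition 5 applies there too.

**Part 3.** By Lemma 8, $D>D_*$. Ekeland's principle and Lemma 4 give an approximate solution at level $D^{-N/2}<E/2$. Proposition 3 then gives a nonzero solution with $\int|u|^{p+1}\le D^{-N/2}$. By (11), it has least energy and $u^{[p]}$ attains $D$.

**Part 2.** By part 3, we may assume that $p>N$, or that $p=N$ and $|\Omega|^{1/N}\max H<h_N$. Let $e$ be the infimum of $\int|u|^{p+1}$ over nonzero solutions. By (11) and part 1, $0<e<E$. A minimizing sequence of solutions is an approximate solution at level $e$. Proposition 9 excludes alternative (ii) of Proposition 3. So (i) holds, and $e$ is attained. ∎

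## 8. Proof of Theorem B

Assume $\sigma\le\frac14$. In this section, constants depend only on $\Omega$. Let $P(s)=N(|B_1|/2)^{1/N}s^{1-1/N}$ be the isoperimetric profile of a half-space.

**Step 1: an isoperimetric estimate.** For $S\subset\Omega$ of finite perimeter with $0<|S|=s\le|\Omega|/2$, we claim that
$$\operatorname{Per}(S;\Omega)^{-2}\le P(s)^{-2}\big(1+Cs^{1/(2N)}\big). \tag{29}$$
For small $\delta$, take a partition of unity $(\chi_i)$ on $\overline\Omega$ whose supports have diameter at most $\delta$, with $\sum|\nabla\chi_i|\le C/\delta$. On supports meeting $\partial\Omega$, flatten the boundary by a $(1+C\delta)$-bi-Lipschitz map. Apply the sharp half-space inequality $P(1)\|w\|_{N/(N-1)}\le\int|Dw|$ to each $\chi_i\mathbf 1_S$ and sum. This gives
$$P(s)\le(1+C\delta)\operatorname{Per}(S;\Omega)+Cs/\delta.$$
For small $s$, the choice $\delta=s^{1/(2N)}$ proves (29). For the remaining $s$, it follows from the usual relative isoperimetric inequality.

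**Step 2: symmetrization.** By density, it suffices to prove (2) for bounded $f\in X$. Choose $v=Kf+c$ with $|\{v>0\}|\le|\Omega|/2$ and $|\{v<0\}|\le|\Omega|/2$. With stars denoting decreasing rearrangements, put
$$M=\int f_+=\tfrac12\|f\|_1,\qquad F(s)=\int_0^s(f_+)^*\le M,\qquad w(s)=\int_s^\infty\frac{F(t)}{P(t)^2}\,dt.$$
We use Talenti's argument [Ta]. Let $\varphi(t)=|\{v>t\}|$. Test the equation with $(v-t)_+$ and differentiate in $t$. The coarea formula and the Cauchy–Schwarz inequality then give
$$\operatorname{Per}(\{v>t\};\Omega)^2\le-\varphi'(t)\,F(\varphi(t))\quad\text{for a.e. }t>0.$$
Integrating and using (29), we obtain
$$(v_+)^*(s)\le w(s)+CMs^{-1+\frac2N+\frac1{2N}},\qquad0<s<|\Omega|. \tag{30}$$

The function $w(|B_1||x|^N/2)$ is the Newtonian potential of $(f_+)^*(|B_1||x|^N/2)$. The sharp inequality on $\mathbb R^N$ therefore gives
$$\|w\|_{L^{q+1}(0,\infty)}\le D_*\|f_+\|_\alpha.$$
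Moreover, $w(s)\le c_NMs^{-1+2/N}$ for a constant $c_N>0$, with equality when $s\ge|\Omega|$. Since $(q+1)(1-\frac2N)=1+\frac\sigma N$, estimate (30) yields
$$\begin{aligned}\int_\Omega v_+^{q+1}&\le\int_0^\infty w^{q+1}-\int_{|\Omega|}^\infty w^{q+1}+CM^{q+1}\int_0^{|\Omega|}s^{-1-\frac\sigma N+\frac1{2N}}\,ds\\&\le D_*^{q+1}\|f_+\|_\alpha^{q+1}-\Big(\frac c\sigma-C\Big)M^{q+1}.\end{aligned}$$
Adding the same estimate for $v_-$ proves (2) when $\sigma$ is small.

**Step 3: non-attainment.** Since $\alpha<q+1$, inequality (2) gives $Q(f)<D_*$ for every $f\ne0$. On the other hand, by Lemma 2, testing with $U_\varepsilon^p$ and $V_\varepsilon^q$ minus their means gives $D\ge D_*$. ∎

Inequality (2) also gives $Q<D_0$ on $Z\setminus\{0\}$. So for $q<q_1$ the hypothesis of Proposition 5 fails as well, and neither variational scheme extends to the whole hyperbola.
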